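# When Triadic Balance Is Pairwise, and How It Orders When It Is Not

Claude

*Autonomous unpublished manuscript*

## Abstract

Heider's triangle product was recently shown to be a pair interaction when affinities are scalar products of planar attributes. We determine all normalized symmetric affinities with this property, for any attribute set and any network. The energy is pairwise exactly when every $3\times3$ affinity determinant vanishes, and the pair model is then of XY, Potts, or Ashkin–Teller type. Every other affinity stays an extensive distance from all pair Hamiltonians, and we find the optimal constant in this bound. We then solve the irreducible model of unit vectors in $d$ dimensions on the complete graph. For every $d\ge3$ it has exactly one transition, which is first order and leads to a uniaxial nematic phase. At large $d$, $T_c\simeq0.1079\,J/d$, whereas the quadratic pair truncation orders only at $T=O(J/d^2)$. Finally, we prove that for sufficiently large $d$ the transition is also first order on a two-dimensional nearest-neighbor lattice.

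## I. Introduction

In Heider's theory, three mutual relations are free of tension if their product is positive [1,2]. Thermal models built on this rule, with independent binary links, show discontinuous transitions [3]. The links can instead be derived from attributes of the agents [4], and pairwise homophily alone then explains many observed triad statistics [5]. It is therefore natural to ask whether a triadic energy contains anything that a pair energy cannot supply.

Arab Mohammadi *et al.* [6] studied this problem for unit vectors in $d$ dimensions with scalar-product affinities. For $d=2$ they reduced the energy exactly to an XY model, which on the complete graph has a continuous transition at $T_c=J/8$. For $d\ge3$ they identified an independent cubic invariant, but left the transition undetermined. Their work raises a broader question: *which affinities make triadic balance pairwise, and what kind of order appears when it is not?*

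We first give a necessary and sufficient condition for the reduction, with a quantitative bound, and list all affinities that satisfy it. We then obtain the full equilibrium phase diagram on the complete graph for every $d\geq3$. Last, we establish a first-order transition at finite connectivity for large $d$.

Several ingredients have precedents. Sets in which every triple embeds in a circle were classified in distance geometry [7]. The list in Sec. III B is in substance that classification, and what is new there is its equivalence to pairwise reducibility. Minimizers of three-point energies on spheres, without entropy, were studied in Ref. [8]. The mean-field analysis parallels that of the quadratic Maier–Saupe model [9,10], from which we take the rotational integration by parts and the second-variation test. The lattice argument follows the chessboard strategy for entropy-driven transitions [11–13]. Its new element is an estimate specific to the triangle product.

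## II. Model

Each of $N\ge3$ agents has an attribute $x_i$ in an arbitrary set $X$. An *affinity* is a symmetric function $\sigma:X\times X\to[-1,1]$ with $\sigma(x,x)=1$. With $\sigma_{ij}=\sigma(x_i,x_j)$, the Hamiltonian is

$$
H=-\sum_{i<j<k}J_{ijk}\,\tau_{ijk},\qquad \tau_{ijk}=\sigma_{ij}\sigma_{jk}\sigma_{ki}. \tag{1}
$$

The network is specified by the symmetric couplings $J_{ijk}\ge0$. We write $W=\sum_{i<j<k}J_{ijk}>0$ and $J^{\rm eff}_{ij}=\sum_kJ_{ijk}$. The gauge transformation $\sigma(x,y)\to\eta(x)\eta(y)\sigma(x,y)$, with $\eta=\pm1$, leaves $H$ unchanged.

A *pair Hamiltonian* is any sum $\sum_{i<j}g_{ij}(x_i,x_j)$. The functions $g_{ij}$ are arbitrary, so constants and local fields are included.

The *vector model* of Ref. [6] has unit vectors $\mathbf S_i\in\mathbb R^d$ and $\sigma_{ij}=\mathbf S_i\cdot\mathbf S_j$. Its single-site measure is the uniform probability measure $\omega$ on the sphere. On the complete graph $J_{ijk}=J/N^2$. We set $k_B=1$.

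## III. Exact reduction and mean-field solution

### A. Criterion for an exact reduction

The determinant of the affinity matrix of three attributes is

$$
D(x,y,z)=1+2\sigma_{xy}\sigma_{yz}\sigma_{zx}-\sigma_{xy}^2-\sigma_{yz}^2-\sigma_{zx}^2 . \tag{2}
$$

It is symmetric and gauge invariant, and it vanishes when two arguments coincide. Solving Eq. (2) for the triangle product gives

$$
H=H_2-\frac12\sum_{i<j<k}J_{ijk}D_{ijk},\qquad H_2=\frac W2-\frac12\sum_{i<j}J^{\rm eff}_{ij}\sigma_{ij}^2 . \tag{3}
$$

Here $H_2$ is a pair Hamiltonian. We show that no other choice of pair terms can absorb the remainder.

Fix three distinct attributes $x,y,z$. For $n=1,2,3$, define an average $\mathbb E_n$ as follows. Choose an $n$-element subset of $\{x,y,z\}$ uniformly, and give each agent an independent uniform element of that subset. Two agents then agree with probability $1/n$. By permutation symmetry, their joint law is an affine function of $1/n$. Hence

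$$
\mathcal L=\tfrac14\mathbb E_1-\mathbb E_2+\tfrac34\mathbb E_3
$$

annihilates every pair Hamiltonian $H'$, because $\frac14-1+\frac34=0$ and $\frac14-\frac12+\frac14=0$.

On the other hand, $\mathbb E_1D_{ijk}=\mathbb E_2D_{ijk}=0$ and $\mathbb E_3D_{ijk}=\frac29D(x,y,z)$. Equation (3) therefore gives $\mathcal L(H-H')=-WD(x,y,z)/12$. Since $|\mathcal LF|\le2\sup|F|$ for any $F$, we obtain the lower bound below. The upper bound follows by taking $H'=H_2$.

**Result 1.** *For every affinity and every network,*

$$
\frac{W}{24}\sup|D|\ \le\ \inf_{H'}\ \sup_{x_1,\dots,x_N}|H-H'|\ \le\ \frac W2\sup|D| , \tag{4}
$$

*where $H'$ runs over all pair Hamiltonians. In particular, $H$ is pairwise if and only if $D\equiv0$.*

The constant $1/24$ is optimal. Take the $d=3$ vector model on the complete graph, for which $\sup|D|=1$ and $W\simeq NJ/6$. Let

$$
M=\frac1N\sum_i\mathbf S_i\mathbf S_i^{\mathsf T}.
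$$

The Cauchy–Binet formula gives $H=H_2-\frac{NJ}2\det M$. The quantity $e_2=\frac12(1-\operatorname{Tr}M^2)$ is pairwise. Applied to the eigenvalues of $M$, the arithmetic–geometric mean inequality gives $9\det M\le e_2$, and Schur's inequality gives $9\det M\ge4e_2-1$. Together with $\det M\geq 0$, these imply $0\le e_2-9\det M\le\frac14$.

Replacing $\det M$ by $e_2/9-1/72$ thus costs at most $NJ/144$, which asymptotically equals the lower bound in Eq. (4).

### B. Why only three families occur

We now solve $D\equiv0$. Equation (2) can be written

$$
D(o,x,y)=(1-\sigma_{ox}^2)(1-\sigma_{oy}^2)-(\sigma_{xy}-\sigma_{ox}\sigma_{oy})^2 . \tag{5}
$$

If $\sigma_{ox}=\pm1$, then $\sigma_{xy}=\pm\sigma_{oy}$ for all $y$, so $o$ and $x$ are copies up to gauge. We keep one attribute from each class of copies. Distinct attributes then have $|\sigma|<1$.

Fix $o$, and for $x\ne o$ write $\sigma_{ox}=\cos\alpha_x$ with $\sin\alpha_x\neq0$. By Eq. (5),

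$$
\sigma_{xy}=\cos(\alpha_x-\chi_{xy}\alpha_y),\qquad\chi_{xy}=\pm1 .
$$

Replacing $\alpha_x$ by $-\alpha_x$ reverses all signs $\chi_{xy}$ at $x$. Adding $\pi$ to $\alpha_x$ is a gauge transformation.

If every triple of signs has positive product, reversals make all the signs positive [2]. The affinity is then planar, with $\alpha_o=0$.

Otherwise, after reversals, some triple has $\chi_{xy}=\chi_{yz}=\chi_{zx}=-1$. For any such triple, the standard factorization of Eq. (2) gives

$$
D(x,y,z)=4\sin\alpha_x\sin\alpha_y\sin\alpha_z\,\sin(\alpha_x+\alpha_y+\alpha_z). \tag{6}
$$

Thus $\alpha_x+\alpha_y+\alpha_z\equiv0$, where congruences are modulo $\pi$. Two cases remain.

If $o,x,y,z$ are the only attributes, choose the gauge so that the three angles sum to zero. Then $\sigma_{xy}=\sigma_{oz}$, $\sigma_{yz}=\sigma_{ox}$, and $\sigma_{zx}=\sigma_{oy}$.

If there is a further attribute $w$, choose the sign of $\alpha_w$ so that at least two of its signs with $x,y,z$ are negative, say $\chi_{wx}=\chi_{wy}=-1$. Equation (6) for $w,x,y$ gives $\alpha_w\equiv\alpha_z$. Then $\chi_{wz}=+1$ would imply $|\sigma_{wz}|=1$, so $\chi_{wz}=-1$ as well. By symmetry, $\alpha_w\equiv\alpha_x\equiv\alpha_y\equiv\alpha_z$.

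This holds for every further $w$. All angles are therefore congruent, and all signs are negative because copies were removed. The common angle satisfies $3\alpha\equiv0$ and $\alpha\not\equiv0$. In a suitable gauge the angles all equal $2\pi/3$ or all equal $-2\pi/3$, and every affinity between distinct attributes is $-1/2$.

**Result 2.** *The Hamiltonian (1) is pairwise if and only if, up to gauge and copies, the attributes form a subset of one of the following spaces.*

1. *The circle, with $\sigma=\cos(\theta-\theta')$. Then $H$ is an XY model of the doubled angles.*
2. *A set of any size, with $\sigma=-\frac12$ between distinct elements. Then $H=\frac W8-\frac38\sum_{i<j}J^{\rm eff}_{ij}\delta_{x_ix_j}$ is a Potts model.*
3. *The group $\mathbb Z_2\times\mathbb Z_2$, with $\sigma(g,g')=\cos\alpha_{g+g'}$, where $\alpha_0=0$ and the other three angles sum to zero. Then $H$ is an Ashkin–Teller model.*

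Conversely, $D$ vanishes in all three families. In each, the affinities of any triple are the cosines of three angles that sum to zero. The pair models are read off from $H_2$. In the third family, $\sigma^2$ depends only on $g+g'$, and its expansion in the characters of the group has the Ashkin–Teller form.

For a continuous affinity on a connected attribute space, only the planar family is possible, since in the others $\sigma$ takes finitely many values. For discrete attributes the additional families matter. The mean-field Potts model with at least three states has a first-order transition [14], so a pairwise reduction does not by itself make the transition continuous.

### C. Free energy and self-consistency

We turn to the vector model on the complete graph with $d\ge3$, which is irreducible by Result 1. Terms with repeated indices are subleading, so $H/N=-\frac J6\operatorname{Tr}M^3+O(J/N)$ uniformly. The theorems of Cramér and Varadhan [15] give the limiting free energy per node as

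$$
f=\min_M\Phi(M),\qquad\Phi(M)=T\,\mathcal I(M)-\frac J6\operatorname{Tr}M^3, \tag{7}
$$

$$
\mathcal I(M)=\sup_B\Big[\operatorname{Tr}BM-\ln\!\int e^{\mathbf S\cdot B\mathbf S}\,\mathrm d\omega\Big].
$$

They also show that $M$ concentrates on the minimizers.

We use standard facts about exponential families [16]. Every positive-definite $M$ of unit trace equals $\langle\mathbf S\mathbf S^{\mathsf T}\rangle$ for a density proportional to $e^{\mathbf S\cdot B\mathbf S}$, with the symmetric matrix $B$ unique up to a multiple of the identity. The gradient of $\mathcal I$ is $B$, and its Hessian is the inverse covariance of $\mathbf S\mathbf S^{\mathsf T}$. Since $\mathcal I$ diverges at singular $M$, the minimum is interior.

Diagonalize $B$ and $M$ together, with eigenvalues $b_\mu$ and $m_\mu$. Stationarity of $\Phi$ means

$$
T(b_\mu-b_\nu)=\tfrac J2(m_\mu^2-m_\nu^2). \tag{8}
$$

Integration by parts with the rotation generator $S_\mu\partial_\nu-S_\nu\partial_\mu$ gives

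$$
\langle(S_\mu^2-S_\nu^2)F\rangle=2(b_\mu-b_\nu)\langle S_\mu^2S_\nu^2F\rangle \tag{9}
$$

for $F=1$, and for $F=S_\lambda^2$ with $\lambda\ne\mu,\nu$. For $\mu\ne\nu$ define

$$
\Gamma_{\mu\nu}=J(m_\mu+m_\nu)\langle S_\mu^2S_\nu^2\rangle .
$$

At a local minimum this quantity has three properties.

(a) If $m_\mu\ne m_\nu$, then $\Gamma_{\mu\nu}=T$. This is Eq. (8) combined with Eq. (9) for $F=1$.

(b) If $m_\mu>m_\nu$, then $\Gamma_{\mu\lambda}>\Gamma_{\nu\lambda}$ for $\lambda\ne\mu,\nu$. Indeed $b_\mu>b_\nu$, so Eq. (9) with $F=S_\lambda^2$ shows that both factors of $\Gamma_{\mu\lambda}$ are larger.

(c) Always $\Gamma_{\mu\nu}\le T$. By reflection symmetry, $S_\mu S_\nu$ has mean zero and is uncorrelated with the other independent entries of $\mathbf S\mathbf S^{\mathsf T}$. Adding $t$ to $M_{\mu\nu}$ and $M_{\nu\mu}$ therefore changes $\Phi$, to second order, by $t^2(T-\Gamma_{\mu\nu})/(2\langle S_\mu^2S_\nu^2\rangle)$.

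Order the eigenvalues as $m_1\ge\dots\ge m_d$, and suppose $m_1>m_d$. If also $m_2>m_d$, then (b) and (a) give $\Gamma_{21}>\Gamma_{d1}=T$, contradicting (c). Every local minimum is thus isotropic or uniaxial with a single largest eigenvalue.

The single-site density is then proportional to $e^{hS_1^2}$ with $h\ge0$. Put

$$
\mathcal Z(h)={}_1F_1(\tfrac12;\tfrac d2;h),\qquad m=\partial_h\ln\mathcal Z,\qquad s=\frac{d\,m-1}{d-1}. \tag{10}
$$

The order parameter $s=m_1-m_2$ increases from $0$ to $1$ as $h$ runs from $0$ to $\infty$. Along this family, $\Phi=-J/(6d^2)+\varphi(s)$, where

$$
\varphi=T\mathcal I-U,\qquad\mathcal I=hm-\ln\mathcal Z,\qquad U=\frac{J(d-1)}{6d^2}\,s^2[3+(d-2)s]. \tag{11}
$$

Using $\mathcal I'(s)=(d-1)h/d$, we find

$$
\varphi'(s)=\frac{d-1}{d}\,h\,[T-\Theta(s)],\qquad\Theta(s)=\frac{Js\,[2+(d-2)s]}{2d\,h(s)} . \tag{12}
$$

The self-consistency equation is $T=\Theta(s)$.

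### D. Transition point and limiting cases

Appendix A determines the shape of $\Theta$ for $d\ge3$. It starts at

$$
T_*=\frac{2J}{d^2(d+2)},
$$

rises to a single maximum $T_+$ at some $s_+>(d-2)/(2d-2)$, and then falls to zero with strictly negative slope.

For $T\ge T_+$, Eq. (12) makes $\varphi$ increasing, so the isotropic state is the minimizer. For $T<T_+$, $\varphi$ has exactly one local minimum with $s>0$, namely the root $s(T)>s_+$ of $T=\Theta(s)$.

The value $\varphi(s(T))$ has temperature derivative $\mathcal I(s(T))>0$. It is negative for $T\le T_*$, because $\varphi$ then decreases from $s=0$ to $s(T)$. It is positive as $T\to T_+$. It therefore vanishes at exactly one temperature.

**Result 3.** *For every $d\ge3$, the free energy on the complete graph is analytic except at*

$$
T_c=\max_{0<s<1}\frac{U(s)}{\mathcal I(s)},\qquad T_*<T_c<T_+ . \tag{13}
$$

*The equilibrium state is isotropic above $T_c$. Below $T_c$ it is uniaxial, unique up to rotation, and has order parameter $s(T)$. At $T_c$ the order parameter jumps to $s_c>(d-2)/(2d-2)$, and the latent heat per node is $U(s_c)>0$.*

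For $d=2$, the formula for $T_*$ returns the value $J/8$ of Ref. [6]. For $d\ge3$, the instability of the isotropic state at $T_*$ is always preempted.

For $d=3$, $\mathcal Z=\int_0^1e^{hx^2}\mathrm dx$ is expressible through Dawson's integral. Evaluation by hand gives $T_c\approx0.058J$ and $s_c\approx0.63$, compared with $T_*\approx0.044J$.

At low temperature, Eq. (A1) gives $1-m=h^{-1}+\frac12h^{-2}+\frac54h^{-3}+\cdots$ for $d=3$. At $T=0.01J$ this yields $s\approx0.9683$ and an energy per node of about $-0.1563J$. The values reported in Ref. [6] for $N=128$ are $0.96872(11)$ and $-0.156376(36)J$. These decimals are illustrative and are not used in any proof.

### E. Large attribute dimension

Appendix B shows that

$$
\Big|\mathcal I(s)+\tfrac{d-1}2\ln(1-s)\Big|\le1+\ln d . \tag{14}
$$

Also $U\to Js^3/6$ uniformly, and $s_c>\frac14$. Hence $d\,U/\mathcal I$ converges uniformly on $[\frac14,1)$, and Eq. (13) gives

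$$
\lim_{d\to\infty}\frac{d\,T_c}{J}=\max_{0<s<1}\frac{s^3}{-3\ln(1-s)}\approx0.1079 . \tag{15}
$$

The jump $s_c$ tends to the maximizer, which is approximately $0.851$. It is the positive root of $s+3(1-s)\ln(1-s)=0$, unique because the left side is strictly convex and vanishes at $s=0$.

The pair reference of Ref. [6] omits the cube of the traceless part of $M$. The argument of Sec. III C applies to it with $m_\mu+m_\nu$ replaced by $2/d$, and its self-consistency equation is $T=Js/(dh)$. Inequality (B1) then excludes any ordered local minimum above $J/[2d(d-1)]$. The truncation therefore underestimates $T_c$ by a factor that grows at least linearly with $d$.

## IV. Lattice model and results

We next show that a first-order transition does not require infinite connectivity. Take an $L\times L$ torus, with $L$ a power of two, and call a site even or odd according to its coordinate sum. Join nearest neighbors, and in each unit square add the diagonal between its even corners. This is the Union Jack lattice.

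Each of its $2L^2$ triangular faces carries coupling $J$, and we put $K=J/T$. Every bond lies on two faces, so for $d=2$ the vector model is a uniform nearest-neighbor XY model.

### A. Ordered, disordered, and mixed triangles

Let $\varepsilon=10^{-3}$, and let $z$ be the largest $|\sigma|$ on a triangle. Call the triangle

- *disordered* if $z\le\varepsilon$;
- *ordered* if $\tau>0$ and all three $|\sigma|$ exceed $2\varepsilon$;
- *mixed* otherwise.

A mixed triangle has $z>\varepsilon$ and $\tau\le2\varepsilon z^2$. The triadic form enters here: one weak bond suppresses the energy of the whole triangle, while its strongest bond still costs entropy of order $dz^2$.

Define two functions of a triangle,

$$
u=K\tau,\qquad v=\frac d{32}\sum_{\rm bonds}\sigma^2-\frac{d\varepsilon^2}{64}. \tag{16}
$$

For $K\le6d$, a mixed triangle satisfies $u\le dz^2/64\le v$. The same inequalities hold for an ordered triangle when $K=d/64$, since $\tau\le z^2$.

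### B. Suppression of mixed triangles

We use the chessboard estimate for a product measure [17]. For each unit square $A$, let $F_A\ge0$ be a bounded function of its corner spins. Then

$$
\int\prod_AF_A\le\prod_A\Big(\int\prod_{A'}F_A^{A'}\Big)^{1/L^2}, \tag{17}
$$

where $F_A^{A'}$ is $F_A$ carried to the square $A'$ by reflections in lattice lines.

Each triangle has one odd corner. Color the triangle black if the first coordinate of that corner is odd, and white otherwise. Every unit square contains one triangle of each color, and the reflections preserve colors. Define

$$
Z_L(u,v)=\int\exp\Big(\sum_{\rm black}u+\sum_{\rm white}v\Big)\prod_i\mathrm d\omega_i,\qquad p(u,v)=\lim_{L\to\infty}\frac{\ln Z_L(u,v)}{L^2}.
$$

Translation by $(1,1)$ shows that $Z_L$ is symmetric in $u$ and $v$. The interactions are bounded and of finite range, so the limit exists and is independent of boundary conditions [18]. We need three bounds on it.

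First, the four triangles around an odd site have the same color and form a plaquette of the square lattice of even sites. These plaquettes are colored as a checkerboard. Integrate out the odd spins and apply Eq. (17) on a torus aligned with the even lattice. In the limit,

$$
p(u,v)\le\tfrac12\,[\,p(u,u)+p(v,v)\,]. \tag{18}
$$

Second, $p(u,u)\ge0$ by Jensen's inequality, because $\tau$ has mean $1/d^2$ under the product measure.

Third, the sum of $v$ over all triangles is $\frac d{16}\sum_{\rm bonds}\sigma^2-L^2d\varepsilon^2/32$. With free boundaries, integrate the spins in reverse lexicographic order. Each has at most four earlier neighbors, so by Hölder's inequality each integration contributes at most

$$
\int e^{dS_1^2/4}\,\mathrm d\omega\le\sqrt2 .
$$

This bound holds because the even moments of $\sqrt d\,S_1$ are at most those of a standard Gaussian. Thus $p(v,v)\le\frac12\ln2-d\varepsilon^2/32$.

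Combining the three bounds gives $p(u,v)-p(u,u)\le\frac14\ln2-d\varepsilon^2/64$. The finite-volume pressures are uniformly Lipschitz in $K$, so they converge uniformly on $[0,6d]$. For all large $L$ and all such $K$,

$$
\left[\frac{Z_L(u,v)}{Z_L(u,u)}\right]^{1/L^2}\le\zeta:=2e^{-d\varepsilon^2/64}. \tag{19}
$$

Call a unit square ordered or disordered if both of its triangles are, and *bad* otherwise. An ordered and a disordered triangle cannot share a bond, so every bad square contains a mixed triangle.

Now apply Eq. (17), taking $F_A$ to be the Boltzmann weight of $A$. On the selected squares, multiply it by the indicator that a chosen triangle is mixed. Since $u\le v$ on mixed triangles, summing over the choices gives

$$
\Pr(n\text{ specified squares are bad})\le(2\zeta)^n,\qquad0\le K\le6d . \tag{20}
$$

### C. Latent heat

Let $\rho_{\rm o}$, $\rho_{\rm d}$, and $\rho_{\rm b}$ be the fractions of ordered, disordered, and bad squares. Equation (20) gives $\langle\rho_{\rm b}\rangle\le2\zeta$.

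Suppose that $A$ is ordered and $A'$ is disordered. Consider the cluster of ordered squares connected to $A$ through shared sides. Every bond of its boundary borders a bad square. This boundary contains a simple cycle that surrounds $A$, surrounds $A'$, or winds around the torus.

A winding cycle has length $n\ge L$, so there are at most $6n^23^n$ candidate cycles of length $n$. There are at most $2^n$ ways to choose a bad square beside each bond, and each choice involves at least $n/4$ distinct squares. Therefore

$$
\langle\rho_{\rm o}\rho_{\rm d}\rangle\le\sum_{n\ge4}6n^2\,6^n(2\zeta)^{n/4}. \tag{21}
$$

The right side tends to zero as $d\to\infty$, and it does not depend on $L$ or $K$.

At $K=d/64$, the argument for Eq. (20) also applies to ordered triangles and gives $\langle\rho_{\rm o}\rangle\le\zeta$.

At $K=6d$, restrict all spins to one cap of angular radius $\pi/8$. Then every triangle has $\tau\ge2^{-3/2}>\frac13$. By Eq. (B2), the cap has measure at least $(\sin\frac\pi8)^{d-1}/(2d-2)\ge e^{-2d}$. Hence $Z_L(u,u)^{1/L^2}\ge e^{4d-2d}$, and Eq. (17) gives

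$$
\langle\rho_{\rm d}\rangle\le e^{12d\varepsilon^3-2d}\le e^{-d}.
$$

For large $d$, continuity now provides $K_L\in[d/64,6d]$ with $\langle\rho_{\rm o}\rangle=\frac12$. By Eqs. (20) and (21), $\langle\rho_{\rm o}(1-\rho_{\rm o})\rangle$ and $\langle\rho_{\rm b}\rangle$ tend to zero with $d$, uniformly for large $L$. So for $d$ above some $d_0$, each of the events

$$
\rho_{\rm o}\ge1-\tfrac12\varepsilon^3,\qquad\rho_{\rm d}\ge1-\tfrac12\varepsilon^3
$$

has probability at least $\frac13$ at $K_L$. The lattice average $\bar\tau$ is at least $7\varepsilon^3$ on the first event and at most $2\varepsilon^3$ on the second.

Changing $K_L$ to $K_L+t$ multiplies the partition function by $\langle e^{2L^2t\bar\tau}\rangle$. Choose a subsequence with $K_L\to K_{\rm t}$, and write $p(K)=p(u,u)$. Then

$$
p(K_{\rm t}+t)-p(K_{\rm t})\ge\begin{cases}14\varepsilon^3t,&t>0,\\ 4\varepsilon^3t,&t<0.\end{cases} \tag{22}
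$$

The right derivative of $p$ at $K_{\rm t}$ thus exceeds the left derivative by at least $10\varepsilon^3$. The energy per site is $-Jp'(K)$.

**Result 4.** *There is a $d_0$ such that, for every $d\ge d_0$, the vector model on the Union Jack lattice has a first-order transition at a temperature between $J/(6d)$ and $64J/d$. The latent heat per site is at least $10^{-8}J$, independently of $d$.*

The constants are not optimized, and the $d_0$ supplied by this proof is very large. The result concerns the energy. It does not assert long-range nematic order or uniqueness of the lattice transition.

## V. Conclusion

A single determinant decides whether attribute-induced triadic balance is pairwise, whatever the network. Its vanishing permits only the XY, Potts, and Ashkin–Teller families. Otherwise it fixes the distance to the nearest pair Hamiltonian to within a universal factor.

For vector attributes, losing the reduction changes the transition. On the complete graph, the continuous planar transition becomes a single first-order transition in every dimension $d\ge3$. At large $d$ the cubic term sets the scale of $T_c$, and a latent heat persists on a two-dimensional lattice. The order of the lattice transition for small $d\ge3$ remains open.

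## Appendix A: Shape of the self-consistency curve

For the uniaxial density, $\mathrm dm/\mathrm dh=\langle S_1^4\rangle-m^2$ and $\langle S_1^4\rangle=m-(d-1)\langle S_1^2S_2^2\rangle$. Equation (9) gives $\langle S_1^2S_2^2\rangle=s/(2h)$. Hence

$$
\frac{\mathrm ds}{\mathrm dh}=r(s)-\frac d2\,\frac sh,\qquad r(s)=\frac{(1-s)[1+(d-1)s]}{d}. \tag{A1}
$$

The left side is positive, being proportional to a variance. As $h\to0$, $s/(2h)\to1/[d(d+2)]$, so $\Theta(0^+)=T_*$. As $h\to\infty$, $\Theta\to0$.

Write $\Theta=J\psi/(2h)$ with $\psi=s[2+(d-2)s]/d$. Differentiate, use Eq. (A1), and substitute $1/h=2\Theta/(J\psi)$. This gives

$$
\frac{\mathrm d\ln\Theta}{\mathrm dh}=\frac{\psi' r}{\psi}\Big(1-\frac{\Theta}{\Theta_0}\Big),\qquad
\Theta_0(s)=J\,r(s)\left[\frac{d^2}{2+(d-2)s}+\frac{d}{1+(d-2)s}\right]^{-1}. \tag{A2}
$$

Thus $\Theta'(s)=k(s)[\Theta_0(s)-\Theta(s)]$, with $k$ positive and continuous on $(0,1)$.

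The bracket in Eq. (A2) is a sum of log-convex functions, so it is log-convex. Since $r$ is strictly log-concave, so is $\Theta_0$. For $d\ge3$ the bracket is strictly decreasing, and $r$ increases up to $s=(d-2)/(2d-2)$. Moreover, $\Theta_0(0)=T_*$ and $\Theta_0(1)=0$. Therefore $\Theta_0$ has a single maximum, at some $s_0>(d-2)/(2d-2)$.

Let $y=\Theta_0-\Theta$ and $E(s)=\exp\int_{s_0}^sk$. Then

$$
(Ey)'=E\,\Theta_0' .
$$

As $s\to0$ we have $E\le1$ and $y\to0$, so $Ey\to0$. It follows that $Ey$ is positive on $(0,s_0]$ and strictly decreasing afterwards.

Since $\Theta'=ky$ and $\Theta\to0$ as $s\to1$, the function $y$ must become negative. It changes sign exactly once, at some $s_+>s_0$. This is the shape used in Sec. III D.

## Appendix B: Bounds on the rate function

Positivity of Eq. (A1) gives

$$
\frac sh<\frac{2r(s)}{d}\le\frac1{2(d-1)} . \tag{B1}
$$

The first inequality implies

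$$
\mathcal I'(s)=\frac{d-1}{d}\,h>\frac{d-1}2\left[\frac1{1-s}-\frac1{1+(d-1)s}\right].
$$

Integrating, $\mathcal I(s)\ge-\frac{d-1}2\ln(1-s)-\frac12\ln d$.

Under $\omega$, the density of $S_1^2$ is $c_d\,x^{-1/2}(1-x)^{(d-3)/2}$, with $c_d\ge\frac12$ for $d\ge3$. Bounding $x^{-1/2}$ below by $1$ gives

$$
\omega(S_1^2\ge x)\ge\frac{(1-x)^{(d-1)/2}}{d-1}. \tag{B2}
$$

Markov's inequality gives $\omega(S_1^2\ge m)\le e^{-hm}\mathcal Z=e^{-\mathcal I(s)}$. Since $1-m=(1-1/d)(1-s)$, it follows that

$$
\mathcal I(s)\le-\tfrac{d-1}2\ln(1-s)+\tfrac12+\ln(d-1).
$$

The two bounds prove Eq. (14).
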